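\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\newcommand{\Prob}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title{The filled Brownian loop has mean area $\frac{\pi}{5}$:\\
a proof without $SLE$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garban and Trujillo Ferreras proved, using $SLE_{8/3}$, that a planar Brownian
loop of duration one encloses an expected area of $\pi/5$. We give a short
proof that uses only classical facts about Brownian motion. Cut at its lowest
and highest points, the loop becomes a pair of Brownian excursions. The
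probability that such a pair surrounds a given point is found from the symmetry
of a triangle of three excursions. The same reduction gives the expected areas
of the regions with a given winding number.
\end{abstract}

\section{Introduction}

Let $B_t$, $0\le t\le 1$, be a standard Brownian bridge in $\C$ from $0$ to
$0$. Its \emph{hull} is the complement of the unbounded component of
$\C\setminus B[0,1]$. We write $\A$ for the area of the hull. The purpose of
this paper is to give an elementary proof of the following result of Garban and
Trujillo Ferreras \cite{GTF}.

\begin{theorem}\label{main}
\[
\E(\A)=\frac{\pi}{5}.
\]
\end{theorem}

The proof in \cite{GTF} replaces the outer boundary of the loop by an
$SLE_{8/3}$ curve. It needs the construction of that curve, the theorem of
Lawler, Schramm and Werner \cite{LSW} that it is the conformal restriction
measure of exponent $5/8$, and Schramm's left-passage formula \cite{Sch}. The
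$5$ in the answer is inherited from the $5/8$. The later computations for
bubbles and loops in \cite{BV,HWZ} rest on the same theory. Jego, Lupu and Qian
\cite{JLQ} use theorem~\ref{main} as an input to find the height gap of
Brownian motion, and \cite[Remark 6.3]{Eng} recovers the value heuristically as
a limit of loop-soup formulas. We know of no earlier proof that avoids $SLE$.

Here none of that theory is needed. The outer boundary is never described, and
there is no Loewner equation, no classification of restriction measures and no
intersection exponent. We use the basic properties of Brownian excursions,
conformal invariance among them, and the path decompositions of Williams and
Vervaat.

Let us outline the argument. Take two independent excursions from $0$ to
$\infty$ in the upper half-plane. We will show that they surround $z$ with
probability $\frac45\sin^2(\arg z)$, while the mean density of the time they
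spend at $z$ is $\frac4\pi\sin^2(\arg z)$. So the ratio of mean area to mean
duration is $\pi/5$, and this ratio passes to the Brownian loop. To find the
probability, we observe that a pair of excursions which goes very far is a
triangle of three excursions. Any vertex of the triangle can play the role of
the far point. This gives a functional equation, \eqref{functional} below,
which can be solved by hand.

Several ingredients have precedents. The formula $\frac45\sin^2(\arg z)$ was
predicted by Gamsa and Cardy \cite{GC} for the region between two $SLE_{8/3}$
curves. Beliaev and Johansson Viklund \cite{BV} proved it, using $SLE$, for the
restriction measure of exponent $2$, which is the hull of two excursions. Our
equation \eqref{ode} is equivalent to the one that Gamsa and Cardy obtained
from conformal field theory. Lemma~\ref{third} is a variant of the Ward
identities of Friedrich and Werner \cite{FW}, and the exponent $3$ in
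lemma~\ref{cubic} is the one suggested by Fomin's determinant \cite{Fom}.
Rooting the loop at its lowest point is done in \cite{LW,GTF}, and area is
compared with occupation time in \cite{JLQ}. What we believe to be new is the
functional equation, and the resulting Brownian derivation of the constant.

\section{Preliminaries}

Let $\H$ be the upper half-plane and $S_h=\{0<\operatorname{Im}z<h\}$. Below,
$D$ is one of these domains. The \emph{angle} of a boundary arc at $z\in D$ is
$\pi$ times its harmonic measure from $z$. In $\H$, it is the Euclidean angle
under which the arc is seen.

We first recall some standard facts about excursions (see
\cite[Chapter 5]{Law} or \cite[Section 3]{LW}). The \emph{excursion} in $D$
between two distinct boundary points $a$ and $b$ is Brownian motion started at
$a$ and conditioned to leave $D$ at $b$. Its law is reversible, and conformally
invariant up to the usual time change. It touches $\partial D$ only at its
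endpoints, and it almost surely misses any given point of $D$. In $\H$, the
excursion from $0$ to $\infty$ is $X+iY$, where $X$ is a linear Brownian motion
and $Y$ is an independent three-dimensional Bessel process. The excursion from
$0$ to $1$ in $\H$, conditioned to stay in $S_h$, is the excursion in $S_h$.
The probability of staying is the ratio of the boundary Poisson kernels:
\begin{equation}\label{stay}
\frac{\Phi'(0)\Phi'(1)}{(\Phi(1)-\Phi(0))^2}
=\Big(\frac{\lambda}{\sinh\lambda}\Big)^2,
\qquad \lambda=\frac{\pi}{2h},
\end{equation}
where $\Phi(z)=e^{2\lambda z}$ maps $S_h$ onto $\H$.

We can view $Y$ as the norm of the last three coordinates of a Brownian motion
in $\R^4$, whose Green function is $1/(2\pi^2|\cdot|^2)$. Hence the mean
occupation density of $X+iY$ at $z=x+iy$ is
$4\pi y^2/(2\pi^2|z|^2)=\frac2\pi\sin^2(\arg z)$. A conformal map multiplies
time and area by the same factor. So for an excursion from $a$ to $b$ in $D$,
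\begin{equation}\label{time}
\E(\text{duration})=\frac2\pi\int_D\sin^2\theta(z)\,d{\rm A}(z),
\end{equation}
where $\theta(z)$ is the angle at $z$ of either arc between $a$ and $b$.

Let $K$ be a finite union of excursions and $I\subset\partial D$. We say that
$z$ is \emph{linked to $I$ off $K$} if some path in $D\setminus K$ leads from
$z$ to a point of $I\setminus K$. For $n=1,2$, let $p_n(\theta)$ be the
probability that $z$ is linked to an arc of angle $\theta\in(0,\pi)$ off $n$
independent excursions joining the endpoints of that arc. By conformal
invariance this depends only on $\theta$. No point is linked to both of the
arcs between $a$ and $b$, so
\[
q(\theta)=1-p_2(\theta)-p_2(\pi-\theta)
\]
is the probability that two excursions cut $z$ off from the boundary.

Almost surely $K$ misses a neighborhood of $z$, and then all points near $z$
are linked to the same arcs. Therefore all linking probabilities are continuous
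in $z$. In the same way, letting $z$ tend to an interior point of one of the
arcs, we get
\[
p_n(0+)=0,\qquad p_n(\pi-)=1.
\]

Finally, we need to cut a path at its highest point. Let ${\bf n}$ be It\^o's
measure on positive linear Brownian excursions $Y$, and let $\zeta$ denote the
duration. Let $W^t_{u,v}$ be the law of the linear Brownian bridge from $u$ to
$v$ in time $t$, multiplied by $(2\pi t)^{-1/2}e^{-(u-v)^2/2t}$. For $b\in\R$,
define a measure on paths $X+iY$ by
\[
N_b={\bf n}(dY)\,W^{\zeta}_{0,b}(dX).
\]
This is the usual description of Brownian paths in $\H$ from $0$ to $b$. In
particular, $N_1$ is a multiple of the law of the excursion from $0$ to $1$.
Since ${\bf n}(\zeta\in dt)$ is proportional to $t^{-3/2}dt$,
\begin{equation}\label{bubble}
N_0=\text{const}\cdot\int_0^\infty Q_t\,\frac{dt}{t^2},
\end{equation}
where, under $Q_t$, $X$ is a Brownian bridge from $0$ to $0$ and $Y$ is an
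independent positive excursion, both of duration $t$.

\begin{lemma}\label{cut}
Under $N_b$, given the highest point $w=u+ih$ of the path, the parts before and
after $w$ are independent excursions in $S_h$, from $0$ to $w$ and from $w$ to
$b$.
\end{lemma}

\begin{proof}
Williams' decomposition \cite[Chapter XII, \S4]{RY} states the following. Under
${\bf n}$, given $\max Y=h$, the part of $Y$ before the maximum and the time
reversal of the part after it are independent three-dimensional Bessel
processes, run from $0$ until they hit $h$. Call their durations $s$ and $s'$.
By the Markov property, $W^{s+s'}_{0,b}$ is the integral over $u\in\R$ of the
concatenation of $W^s_{0,u}$ and $W^{s'}_{u,b}$. So for fixed $u$ and $h$, the
measure on the two parts is a product. After reversing the second part, each
factor describes an excursion to $\infty$ in $\H$, started from $0$ or $b$,
stopped at height $h$ and pinned at $w$. This is Brownian motion conditioned to
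leave $S_h$ at $w$.
\end{proof}

\section{Extraction of $\E(\A)$ from $q$}

\begin{lemma}\label{extraction}
If $q(\theta)=c\sin^2\theta$ for a constant $c$, then $\E(\A)=\pi c/4$.
\end{lemma}

\begin{proof}
Consider the loop formed by two independent excursions in $S_h$ between $0$ and
a point of the top line. Its hull lies in $\overline{S_h}$, and a point of
$S_h$ belongs to the hull exactly when it is linked to neither boundary arc. So
the expected area of the hull is $c\int_{S_h}\sin^2\theta(z)\,d{\rm A}(z)$. By
\eqref{time}, this is $\pi c/4$ times the expected total duration. Writing $h$
for the height of the path, we deduce from lemma~\ref{cut} that
\begin{equation}\label{ratio}
\int\text{area}\cdot1_{\{1<h<2\}}\,dN_0
=\frac{\pi c}{4}\int\zeta\,1_{\{1<h<2\}}\,dN_0 .
\end{equation}

Vervaat's theorem \cite{Ver} states that a linear Brownian bridge, shifted
cyclically to start from its minimum, is a positive excursion of the same
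duration. A cyclic shift by an independent time preserves the law of a bridge.
Hence $B$, re-rooted at its lowest point and translated to start at $0$, has
law $Q_1$. Let $R>0$ be the vertical extent of $B$. By scaling, the pair
$(\text{area},h)$ under $Q_t$ has the law of $(t\A,\sqrt t\,R)$. With
\eqref{bubble}, equation \eqref{ratio} becomes
\[
\E\Big(\A\int_0^\infty1_{\{1<\sqrt tR<2\}}\frac{dt}{t}\Big)
=\frac{\pi c}{4}\,\E\Big(\int_0^\infty1_{\{1<\sqrt tR<2\}}\frac{dt}{t}\Big).
\]
The inner integral equals $\log4$ whatever the value of $R$.
\end{proof}

\section{Computation of $q$, and proof of theorem~\ref{main}}

In view of lemma~\ref{extraction}, theorem~\ref{main} reduces to the next
statement.

\begin{lemma}\label{comp}
\[
q(\theta)=\frac45\sin^2\theta.
\]
\end{lemma}

For $z=x+iy\in\H$, let $\alpha$, $\beta$, $\theta$ be the angles at $z$ of the
arcs $(-\infty,0)$, $(1,\infty)$, $(0,1)$. They are also the three angles of
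the Euclidean triangle with vertices $0,1,z$. Thus every positive triple with
sum $\pi$ occurs, it determines $z$ continuously, and
\[
y=\frac{\sin\alpha\sin\beta}{\sin\theta}.
\]
Let $K_1$ be the union of two independent excursions in $\H$, from $0$ to
$\infty$ and from $1$ to $\infty$. Let $K_2$ be obtained by adding a third
independent excursion, from $0$ to $1$. We will use two lemmas, which are
proved at the end of this section.

\begin{lemma}\label{third}
For $n=1,2$, the function $p_n$ is $\mathcal C^1$ on $(0,\pi)$, and
\begin{align}
\Prob\{z\text{ is linked to }(0,1)\text{ off }K_n\}
&=p_n(\theta)+\frac yn\,p_n'(\theta),\label{inner}\\
\Prob\{z\text{ is linked to }\R\setminus[0,1]\text{ off }K_n\}
&=p_n(\alpha+\beta)-\frac yn\,p_n'(\alpha+\beta).\label{outer}
\end{align}
\end{lemma}

\begin{lemma}\label{cubic}
As $\theta\to0$, we have $p_1(\theta)=O(\theta^3)$.
\end{lemma}

To avoid any discussion of further regularity, we read Taylor expansions in the
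sense of distributions on $(0,\pi)$. In that sense, $f(\cdot+\eps)$ has its
usual expansion in $\eps$ to every order for any continuous $f$, as one sees by
moving the shift onto the test function.

\begin{proof}[Proof of lemma~\ref{comp}]
Write $p=p_2$, and set
\[
\rho(\varphi)=\frac{p'(\varphi)}{2\sin^2\varphi},\qquad
\Delta=\sin\alpha\sin\beta\sin\theta .
\]
For $n=2$, the right-hand side of \eqref{inner} is
$p(\theta)+\Delta\rho(\theta)$, and that of \eqref{outer} is
$p(\alpha+\beta)-\Delta\rho(\alpha+\beta)$. The law of $K_2$ is invariant under
the M\"obius maps that permute $0,1,\infty$ cyclically. So \eqref{inner} also
shows that $z$ is linked to $(-\infty,0)$ with probability
$p(\alpha)+\Delta\rho(\alpha)$, and to $(1,\infty)$ with probability
$p(\beta)+\Delta\rho(\beta)$. These two events are disjoint, and their union is
the event in \eqref{outer}. Therefore, for all $\alpha,\beta>0$ with
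$\alpha+\beta<\pi$,
\begin{multline}\label{functional}
p(\alpha+\beta)-p(\alpha)-p(\beta)\\
=\sin\alpha\,\sin\beta\,\sin(\alpha+\beta)\,
\big[\rho(\alpha)+\rho(\beta)+\rho(\alpha+\beta)\big].
\end{multline}

A point linked to an arc off two excursions is linked to it off each of them.
Hence $p(t)\le p_1(t)^2=O(t^6)$ by lemma~\ref{cubic}. The mean value theorem on
the intervals $[t,2t]$ then gives a sequence $\eps\to0$ along which
\begin{equation}\label{small}
p(2\eps)=O(\eps^6),\qquad \rho(2\eps)=O(\eps^3).
\end{equation}

Take $\alpha=\varphi-\eps$ and $\beta=2\eps$ in \eqref{functional}, and write
$s=\sin\varphi$. The product of the three sines is
$(s^2-\sin^2\eps)\sin2\eps$. Along our sequence we get, as distributions in
$\varphi$,
\[
2\eps p'+\frac{\eps^3}{3}p'''
=\Big(2s^2\eps-\big(2+\tfrac43s^2\big)\eps^3\Big)\big(2\rho+\eps^2\rho''\big)
+o(\eps^3).
\]
The terms in $\eps$ cancel, and those in $\eps^3$ give
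$p'''=6s^2\rho''-(12+8s^2)\rho$. On the other hand, differentiating
$p'=2s^2\rho$ twice gives
$p'''=2s^2\rho''+8s\cos\varphi\,\rho'+(4-8s^2)\rho$. Subtracting,
\begin{equation}\label{ode}
\sin^2\varphi\;\rho''-2\sin\varphi\cos\varphi\;\rho'-4\rho=0 .
\end{equation}

This linear equation has no singular point in $(0,\pi)$, so its distributional
solutions are the classical ones. Substitution shows that
\[
\cot\varphi\qquad\text{and}\qquad 3-\sin^2\varphi-3\varphi\cot\varphi
\]
are solutions. The first blows up at $0$ and the second tends to $0$. By
\eqref{small}, $\rho$ is a multiple of the second, that is,
\[
p'(\varphi)=C\,\big(3\sin^2\varphi-\sin^4\varphi-3\varphi\sin\varphi\cos\varphi\big).
\]
Since $p$ goes from $0$ to $1$, integrating over $(0,\pi)$ gives
\[
1=C\Big(\frac{3\pi}2-\frac{3\pi}8+\frac{3\pi}4\Big)=\frac{15\pi}{8}\,C .
\]
Finally,
\[
q'(\theta)=p'(\pi-\theta)-p'(\theta)=3\pi C\sin\theta\cos\theta
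=\frac85\sin\theta\cos\theta,
\]
and $q(0+)=0$. The lemma follows.
\end{proof}

It remains to prove the two lemmas that we have used.

\begin{proof}[Proof of lemma~\ref{third}]
We treat both formulas together. Let $I$ be $(0,1)$ or $\R\setminus[0,1]$, and
accordingly let $u(\theta)$ be $p_n(\theta)$ or $p_n(\pi-\theta)$. Let $G(z)$
be the probability that $z$ is linked to $I$ off $K_n$. We must show that
$G(z)=u(\theta)+\frac yn u'(\theta)$.

Let $K$ be the union of $n$ independent excursions from $0$ to $1$ in $\H$, and
let $M$ be its height. The event $F$ that $z$ is linked to $I$ off $K$ has
probability $u(\theta)$. It can be read in any strip that contains $z$ and
whose closure contains $K$, provided the top line is counted as part of the
outer arc. Indeed, in $\H$, the points of that line outside $K$ are linked to
$\R\setminus[0,1]$, and hence not to $(0,1)$.

Fix $z$, take $h>y$, and put $\lambda=\pi/(2h)$. We compute $\Prob(F)$
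according to whether $M<h$, and let $h\to\infty$. By \eqref{stay},
\[
\Prob\{M\ge h\}=\frac{n\lambda^2}{3}+O(\lambda^4).
\]

Given $M<h$, the paths are independent excursions in $S_h$. So $F$ has
conditional probability $u(\theta_h)$, where $\theta_h$ is the angle of $(0,1)$
at $z$ in $S_h$. Using the map $\Phi$ and
$\log(\sinh v/v)=v^2/6+O(v^4)$, we find
\[
\theta_h=\arg\frac{\sinh\lambda(z-1)}{\sinh\lambda z}
=\theta-\frac{\lambda^2y}{3}+O(\lambda^4).
\]

On $\{M\ge h\}$, condition on the highest point $w$ of $K$ and on which
excursion visits it. By lemma~\ref{cut}, that excursion splits into two
independent excursions in $S_M$, from $0$ to $w$ and from $w$ to $1$. If $n=2$,
the other one is conditioned to stay in $S_M$, so it is an independent
excursion in $S_M$ from $0$ to $1$. The conformal map from $(S_M,0,1,w)$ to
$(\H,0,1,\infty)$ thus sends $K$ to a copy of $K_n$. So $F$ has conditional
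probability $G(z')$, where $z'$ is the image of $z$. A Brownian motion from $z$
leaves $S_M$ through the top with probability $y/M\le y/h$. Hence the three
angles at $z'$ differ from those at $z$ by at most $\pi y/h$. By continuity,
$G(z')=G(z)+o(1)$ uniformly in $w$.

Putting the two cases together, and using the continuity of $u$,
\[
u(\theta)-u(\theta_h)=\frac{n\lambda^2}{3}\big(G(z)-u(\theta)+o(1)\big).
\]
Since $\theta_h$ is continuous in $h$ and tends to $\theta$ from below, $u$ has
left derivative $n(G(z)-u(\theta))/y$ at $\theta$. Taking $z$ on the line
$x=1/2$, we see that this derivative is continuous in $\theta$. A continuous
function with a continuous left derivative is $\mathcal C^1$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{cubic}]
Write $f=p_1$. We first check that $f(\theta)=o(\theta^2)$. Look at the points
where the two excursions of $K_1$ first reach height $k$, for $k=1,2,\dots$.
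Given the imaginary parts of the excursions, the difference of these two points
is a linear Brownian motion started at $1$ and sampled at fixed times tending
to infinity. By the zero--one law it is almost surely negative for some $k$.
The two paths then cross $S_k$ with their endpoints in opposite orders, so they
meet. Thus $K_1$ almost surely contains a bounded curve from $0$ to $1$, and no
sufficiently distant point is linked to $(0,1)$. Now take $z=\frac12+iy$ with
$y\to\infty$, so that $\theta\sim1/y$. Formula \eqref{inner} gives
$f(\theta)+yf'(\theta)\to0$. As $f(0+)=0$, we get $f'(\theta)=o(\theta)$ and
$f(\theta)=o(\theta^2)$.

Next, if $z$ is linked to $(-\infty,0)$ off $K_1$, it is linked to this arc off
the excursion from $0$ to $\infty$ alone, which has probability $f(\alpha)$.
The same holds for $(1,\infty)$, with $f(\beta)$. So \eqref{outer} is at most
$f(\alpha)+f(\beta)$ when $n=1$. With $\varphi=\alpha+\beta$, this reads
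\[
f(\varphi)-f(\varphi-\beta)
-\big(\sin\beta\cos\beta-\sin^2\beta\cot\varphi\big)f'(\varphi)\le f(\beta),
\qquad 0<\beta<\varphi<\pi .
\]
Divide by $\beta^2$ and let $\beta\to0$. The right-hand side tends to $0$, and
the left-hand side tends to $\cot\varphi\,f'-\frac12f''$ as a distribution in
$\varphi$. Hence $(f'/\sin^2\varphi)'\ge0$. The function $f'/\sin^2\varphi$ is
therefore nondecreasing, and in particular bounded above on $(0,\pi/2]$.
Integrating from $0$ gives $f(\theta)=O(\theta^3)$.
\end{proof}

{\bf Remark:} If the sines in \eqref{functional} and in the definition of
$\rho$ are replaced by their arguments, then both $\varphi^5$ and $\varphi^7$
are solutions. The role of lemma~\ref{cubic} is to exclude the first behavior
at $0$.

\section{Expected areas of the regions with a given winding number}

For $n\in\Z$, let $\W_n$ be the area of the set of points of the hull, off the
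path, around which $B$ winds $n$ times. The values below were obtained in
\cite{GTF} from theorem~\ref{main} and Yor's formula for the index \cite{Yor}.
For $n\neq0$ they go back to Comtet, Desbois and Ouvry \cite{CDO}. They too can
be read off from a pair of excursions.

\begin{theorem}
We have $\E(\W_n)=\dfrac1{2\pi n^2}$ for $n\ne0$, and
$\E(\W_0)=\dfrac\pi{30}$.
\end{theorem}

\begin{proof}
Map $D$ onto the unit disk so that $z$ goes to $0$ and the endpoints of an
excursion go to $1$ and $e^{2i\theta}$. Under the covering map
$w\mapsto e^{2iw}$, the excursion lifts to an excursion in $\H$ from $0$ to
$\theta_k=\theta+k\pi$ for some $k\in\Z$. The probability of each $k$ is
proportional to the boundary Poisson kernel, hence to $\theta_k^{-2}$, and
$\sum_k\theta_k^{-2}=1/\sin^2\theta$. The index of the loop formed by two
independent excursions is the difference of their values of $k$. So it equals
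$n\ne0$ with probability
\[
\sum_k\frac{\sin^4\theta}{\theta_k^2\,\theta_{k+n}^2}
=\frac{\sin^4\theta}{\pi^2n^2}\sum_k\Big(\frac1{\theta_k}-\frac1{\theta_{k+n}}\Big)^2
=\frac{2\sin^2\theta}{\pi^2n^2},
\]
because $\sum_k1/(\theta_k\theta_{k+n})$ telescopes to $0$. The proof of
lemma~\ref{extraction} applies unchanged to the region of index $n$, with
$c=2/(\pi^2n^2)$, and gives $\E(\W_n)=1/(2\pi n^2)$. The path has zero area, so
$\E(\W_0)=\frac\pi5-\sum_{n\ne0}\frac1{2\pi n^2}=\frac\pi5-\frac\pi6
=\frac\pi{30}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} D. Beliaev and F. Johansson Viklund, Some remarks on SLE bubbles
and Schramm's two-point observable, \emph{Comm. Math. Phys.} 320 (2013),
379--394.

\bibitem{CDO} A. Comtet, J. Desbois and S. Ouvry, Winding of planar Brownian
curves, \emph{J. Phys. A} 23 (1990), 3563--3572.

\bibitem{Eng} J. Enguehard, Sharp crossing exponents, truncated percolation,
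and boundary excursions in the Brownian loop soup, arXiv:2611.35214.

\bibitem{Fom} S. Fomin, Loop-erased walks and total positivity,
\emph{Trans. Amer. Math. Soc.} 353 (2001), 3563--3583.

\bibitem{FW} R. Friedrich and W. Werner, Conformal restriction, highest-weight
representations and SLE, \emph{Comm. Math. Phys.} 243 (2003), 105--122.

\bibitem{GC} A. Gamsa and J. Cardy, The scaling limit of two cluster boundaries
in critical lattice models, \emph{J. Stat. Mech.} (2005), P12009.

\bibitem{GTF} C. Garban and J. A. Trujillo Ferreras, The expected area of the
filled planar Brownian loop is $\pi/5$, \emph{Comm. Math. Phys.} 264 (2006),
797--810.

\bibitem{HWZ} Y. Han, Y. Wang and M. Zinsmeister, On the Brownian loop measure,
arXiv:1707.00965.

\bibitem{JLQ} A. Jego, T. Lupu and W. Qian, The height gap of planar Brownian
motion is $5/\pi$, arXiv:2403.03040.

\bibitem{Law} G. F. Lawler, \emph{Conformally Invariant Processes in the
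Plane}, American Mathematical Society, 2005.

\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner, Conformal restriction:
the chordal case, \emph{J. Amer. Math. Soc.} 16 (2003), 917--955.

\bibitem{LW} G. F. Lawler and W. Werner, The Brownian loop soup,
\emph{Probab. Theory Related Fields} 128 (2004), 565--588.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian
Motion}, third edition, Springer, 1999.

\bibitem{Sch} O. Schramm, A percolation formula, \emph{Electron. Comm. Probab.}
6 (2001), 115--120.

\bibitem{Ver} W. Vervaat, A relation between Brownian bridge and Brownian
excursion, \emph{Ann. Probab.} 7 (1979), 143--149.

\bibitem{Yor} M. Yor, Loi de l'indice du lacet brownien, et distribution de
Hartman--Watson, \emph{Z. Wahrsch. Verw. Gebiete} 53 (1980), 71--95.

\end{thebibliography}

\end{document}
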